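\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[The balance between regularity and chirality]{The balance between regularity and chirality for Riemann surfaces, polytopes and maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are $g^{((k-2)/4+o(1))\log_2g}$ topological types of group actions of genus at most $g$ with signature $(2^{[k]},m)$, where $k\ge3$ is fixed and $m$ varies. The types admitting an anticonformal symmetry satisfy the same formula, with the same constant. If the symmetry transposes $l\ge2$ pairs of branch points, the constant becomes $(k-l-1)/4$. Similarly, the numbers of regular and of chiral $4$-polytopes with at most $x$ flags are both $x^{(1/4+o(1))\log_2x}$, and the number of reflexible maps is far larger than the square root of the number of orientably regular maps.
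\end{abstract}

\maketitle

\section{Introduction}

A Riemann surface, map or polytope with many orientation-preserving automorphisms may or may not be isomorphic to its mirror image. In their classification for genus $p+1$, Izquierdo, Jones and Reyes-Carocca~\cite{IJR} found that the maps and hypermaps in the infinite families are chiral, while the sporadic ones are regular. They asked whether this points to a general principle. Conder~\cite{Con} has singled out the prevalence of chirality as the most important unanswered question about regular maps.

The evidence favours chirality. Chen and Tang~\cite{CT} showed that almost all orientably regular maps with group $S_n$ or $A_n$ are chiral. For arbitrary oriented maps, Drmota and Nedela~\cite{DN} found a \emph{square root law}: on a logarithmic scale, the number of reflexible maps is the square root of the total. One might expect this law to hold generally, since adjoining a reflection halves the area of the quotient orbifold.

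To test it when the automorphism group is unrestricted, one must count normal subgroups. Mann~\cite{Man} and Lubotzky~\cite{Lub} showed that a non-abelian free group has normal subgroup growth of type $x^{\log x}$. Schlage-Puchta and Wolfart~\cite{SPW} obtained this growth type for quasiplatonic surfaces; see Barnea and Schlage-Puchta~\cite{BSP} for virtually free and Fuchsian groups. These results leave a constant in the exponent undetermined, so they cannot distinguish a number from its square root. Here we will determine the constant for several natural families, and show that the square root law fails, in some cases by the largest possible margin.

To state the results we need some notation. Logarithms are to base $2$, and a function $f$ has \emph{exponent} $\kappa$ if $f(x)=x^{(\kappa+o(1))\log x}$ as $x\to\infty$. Fix $k\ge3$, and consider groups $G$ of automorphisms of compact Riemann surfaces $\mathcal S$ with signature $(2^{[k]},m)$ for some $m\ge3$. Thus $\mathcal S/G$ is a sphere with $k$ branch points of order $2$ and one of order $m$. For $k=3$ these form one-parameter families with $|G|=\frac{4m}{m-2}(g-1)$, where $g$ is the genus.

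A \emph{symmetry} of such an action is an anticonformal involution of $\mathcal S$ normalising $G$. It fixes the branch point of order $m$, so it induces a reflection of $\mathcal S/G$. We say that it has \emph{type} $l$ if it transposes exactly $l$ pairs of branch points. Let $A(g)$ be the number of topological equivalence classes of these actions of genus at most $g$, and let $A_l(g)$ be the number of those classes containing an action with a symmetry of type $l$.

\begin{theo}\label{surfaces}
Let $k\ge3$.

\noindent{\rm(a)} The functions $A$ and $A_0$ both have exponent $(k-2)/4$.

\noindent{\rm(b)} If $2\le l\le k/2$ then $A_l$ has exponent $(k-l-1)/4$.
\end{theo}

Thus in (b) the square root law holds only for $l=k/2$, while in (a) the symmetry has no effect on the exponent. The phenomenon in (a) also occurs for abstract polytopes.

\begin{theo}\label{polytopes}
The number of regular $4$-polytopes with at most $x$ flags and the number of chiral $4$-polytopes with at most $x$ flags, counted up to isomorphism, both have exponent $1/4$.
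\end{theo}

\begin{theo}\label{maps}
Let $M(g)$ be the number of orientably regular maps of genus between $2$ and $g$, and let $R(g)$ be the number of these which are reflexible. Then
\[R(g)\ge g^{(11/72-o(1))\log g}\qquad\hbox{and}\qquad R(g)\ge M(g)^{11/18-o(1)}.\]
\end{theo}

The lower bounds are proved in Section~\ref{lower}. They come from modules in characteristic $2$ on which the relations between commuting reflections hold automatically. For the upper bounds we need the following estimate, proved in Sections~\ref{normal} and~\ref{upper}.

\begin{theo}\label{bound}
Let $\Gamma=\langle x_1,\dots,x_d\mid x_1^2=\dots=x_k^2=1\rangle$, where $k\le d$ and $\mu:=d-1-k/2>0$. Then $\Gamma$ has at most $2^{(\mu/2+o(1))n^2}$ normal subgroups of index at most $2^n$.
\end{theo}

Its proof develops the method of counting chief series used for free pro-$p$ groups in~\cite{Man} and~\cite[Chapter~3]{LS}.

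All these results are on a logarithmic scale, and they do not determine the limiting behaviour of ratios such as $A_0/A$. We have not found the exponents of $A_1$ and $R$, and we do not treat fixed $m$.

\section{Preliminaries}

\subsection{Conventions and quoted results}
Let $\Gamma$ be a $d$-generator group. A \emph{$\Gamma$-group} is a group on which $\Gamma$ acts by automorphisms, and $\Hom_\Gamma$ denotes equivariant homomorphisms. The \emph{rank} of a finite abelian group $B$ is its least number of generators, and $B[p]$ is its subgroup of elements killed by $p$. Constants implied by $O(\;)$ depend only on $\Gamma$.

We use the following consequences of the classification of finite simple groups.
\begin{itemize}
\item[(S1)] A non-abelian finite simple group $T$ and its Schur multiplier are each generated by two elements, and there are at most two such groups $T$ of each order.
\item[(S2)] $\dim H^2(T,V)\le17.5\dim V$ for every module $V$ for $T$ over a field~\cite[Theorem~B]{GKKL}.
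\item[(S3)] There is an absolute constant $C$ such that $GL_w(p)$ has at most $p^{Cdw}$ conjugacy classes of $d$-generator irreducible subgroups~\cite[Proposition~6.1]{JP}.
\end{itemize}

\subsection{Extensions}

\begin{lemma}\label{crude}
Let $J\le E$ be normal subgroups of a quotient $\bar\Gamma$ of $\Gamma$, with $X=E/J$ finite, and let $B$ be a finite $\bar\Gamma/J$-module. Then
\[|\Hom_\Gamma(J,B)|\le\lambda\,|\Hom_\Gamma(E,B)|,\qquad\lambda:=|H^2(X,B)^\Gamma|\,|Z^1(X,B)|^d.\]
Moreover:
\begin{itemize}
\item[(i)] $\lambda\le|B|^d$ if $|X|$ and $|B|$ are coprime;
\item[(ii)] $\lambda\le|B|^{O(r^2)}$ if $X$ is abelian of rank $r$;
\item[(iii)] $\lambda\le|B|^{O(1)}$ if $X$ is a non-abelian chief factor, and $B$ is simple or centralised by $X$;
\item[(iv)] $\lambda\le|X|^{O(r)}$ if $X$ is an abelian chief factor centralising $B$, and $B$ has rank $r$.
\end{itemize}
\end{lemma}

\begin{proof}
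Pushing out along $f:J\to B$ gives an equivariant extension of $X$ by $B$. Its cohomology class is $\Gamma$-invariant, and the action of each generator of $\Gamma$ is determined up to an element of $Z^1(X,B)$, so there are at most $\lambda$ such extensions. If $f$ and $f'$ give the same one, then $f-f'$ extends to an equivariant crossed homomorphism $E\to B$. Equivariance under conjugation by $E$ forces its values to be fixed by $E$, so it is a homomorphism. This proves the inequality.

Part (i) is clear, and (ii) holds since $X$ has a presentation with $r$ generators and at most $r^2$ relations. In (iii) let $X=T^m$. If $X$ centralises $B$ then $Z^1=0$, and we use the fact that the multiplier of $X$ is a $2$-generator $\Gamma$-module, by (S1). Otherwise $B$ is a sum of non-trivial simple $X$-modules, and (S1), (S2) and the K\"unneth formula bound $\dim Z^1$ and $\dim H^2$ by $O(\dim B)$. In (iv), where $X$ has exponent $p$, the module $H^2(X,B)$ is an extension of a submodule of $\Hom(X\otimes X,B[p])$ by $\Hom(X,B/pB)$. Since $X$ is a cyclic module, each of these has at most $|X|^r$ invariants. Also $|Z^1|\le|X|^r$.
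\end{proof}

We also need a sharper estimate. Let $W$ be a finite simple $\F_p\Gamma$-module, let $F$ be the field $\End_\Gamma W$, and let $B$ be a $\Gamma$-module of $p$-power order with $V=B[p]$ simple. The classes of equivariant central extensions $Y$ of $W$ by $B$ form an abelian group $\mathcal E$, on which $F^*$ acts by pulling back. Let $D\trianglelefteq\Gamma$ centralise $W$ and $B$, and let $\pi:D\to W$ be an equivariant epimorphism. Call $Y$ \emph{inner} if each $\delta\in D$ acts on $Y$ as conjugation by a preimage of $\pi(\delta)$.

\begin{lemma}\label{scalars}
In an $F^*$-invariant subgroup $\mathcal E_0$ of $\mathcal E$, the number of inner extensions is at most $|V|$ times the number of abelian extensions.
\end{lemma}

\begin{proof}
Attach to $Y$ the bimultiplicative $V$-valued maps $a(w,\delta)=y^{-1}y^\delta$ and $b(w,w')=[y,y']$, where $y,y'$ lift $w,w'$. Then $Y$ is abelian if and only if $b=0$, and inner if and only if $a(w,\delta)=b(w,\pi\delta)$. It therefore suffices to count in the $\F_p[F^*]$-module $I$ of pairs $(a,b)$ arising from $\mathcal E_0$.

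Regard these maps as forming vector spaces over $F$, through their first arguments. Then $\lambda\in F^*$ acts on $a$ as the scalar $\lambda$. The bilinear maps $W\times W\to V$ split into components, indexed by $0\le i<[F:\F_p]$, satisfying $b(w,\lambda w')=b(\lambda^{p^i}w,w')$. On the $i$th component $\lambda$ acts as $\lambda^{1+p^i}$. Now $1+p^i$ is congruent to a power of $p$ modulo $|F|-1$ if and only if $p=2$ and $i=0$.

Let $\epsilon\in\F_p[F^*]$ be the idempotent belonging to the natural module $F$. It fixes $a$, so it is injective on inner pairs. If $p$ is odd it kills $b$, and the result follows.

If $p=2$ then $\epsilon(a,b)=(a,b_0)$, where $b_0$ is the component with $i=0$, and $\epsilon I$ is an $F$-space with $\lambda(a,b_0)=(\lambda a,\lambda^2b_0)$. Let $I_1$ be the subspace spanned by the images of the inner pairs. On $I_1$ we can regard $a$ as a map on $W\times W$, and take its component $a_0$. The linear map $a_0$ and the semilinear map $b_0$ agree on our spanning set. Choose members $s_1,\dots,s_r$ of this set whose images form a basis of $b_0(I_1)$. Then $|\ker b_0|=|I_1|/|F|^r$, while
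\[(a_0-b_0)\Bigl(\sum\lambda_is_i\Bigr)=\sum(\lambda_i-\lambda_i^2)\,b_0(s_i)\]
takes $(|F|/2)^r$ values. Hence $|\ker(a_0-b_0)|\le2^r|\ker b_0|$. Finally,
\[r\le\dim_F\Hom_\Gamma(W,\Hom(W,V))\le\dim V.\qedhere\]
\end{proof}

\section{Signatures}

For $h,l\ge0$ define
\[\Delta_{h,l}=\langle r_0,\dots,r_h,y_1,\dots,y_l\mid r_j^2=y_i^2=(r_{j-1}r_j)^2=1\rangle.\]
This is a tree product of finite groups, so it is virtually free. Its finite subgroups embed in its abelianisation.

Let $k=h+2l\ge3$, and put $u=r_hr_0^{\,y}$ where $y=y_1\cdots y_l$. This element has infinite order. Adding the relation $u^m=1$, with $m\ge3$, gives the non-Euclidean crystallographic (NEC) group of signature
\[(0;+;[2^{[l]}];\{(2^{[h]},m)\}),\]
whose orientation-preserving subgroup has signature $(2^{[k]},m)$; see~\cite{Mac}.

\begin{lemma}\label{translate}
Let $\Delta=\Delta_{h,l}$ and $k=h+2l\ge3$.

\noindent{\rm(a)} $A(g)$ is at most the number of normal subgroups of index at most $84g$ in the free product of $k$ copies of $C_2$. Also $A_l(g)$ is at most twice the number of normal subgroups of index at most $168g$ in $\Delta$.

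\noindent{\rm(b)} Suppose that $[\Delta,\Delta]$ contains $\nu$ normal subgroups $N$ of $\Delta$ with $|\Delta:N|\le x$ and $u^2\notin N$. Then $A_l(kx)\ge\nu x^{-k}$.
\end{lemma}

\begin{proof}
(a) The kernel of the monodromy determines the topological class, and $|G|\le84(g-1)$. Similarly, $G$ and a symmetry of type $l$ generate a quotient of the above NEC group, and the kernel in $\Delta$ determines the class up to orientation.

(b) Let $m\ge3$ be the order of $u$ modulo $N$. The finite subgroups of the NEC group embed in $\Delta/N$, so $N$ maps onto an orientable surface subgroup. We obtain an action of signature $(2^{[k]},m)$ and genus at most $kx$, and $r_0$ induces a symmetry of type $l$. A given $G$ and $m$ arise from at most $|G|^k$ subgroups $N$.
\end{proof}

\section{Normal subgroups from modules}\label{lower}

Call a normal subgroup $K$ of a group $\Delta$ \emph{suitable} if $K$ is free of finite rank and $\Delta/K$ is a non-trivial finite $2$-group acting faithfully on $K/K^2$. We will consider the following groups $\Delta$ and constants $\kappa$:
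\begin{itemize}
\item[(i)] $\Delta=\Delta_{h,0}$ with $h\ge3$, and $\kappa=(h-2)/4$;
\item[(ii)] $\Delta=\Delta_{h,l}$ with $l\ge2$, and $\kappa=(h+l-1)/4$;
\item[(iii)] $\Delta=\Delta_{1,1}\cong V_4*C_2$, and $\kappa=11/72$.
\end{itemize}

\begin{lemma}\label{suitable}
In cases {\rm(i)} and {\rm(ii)}, $K=[\Delta,\Delta]$ is suitable. In case {\rm(iii)} there is a suitable subgroup $K\le[\Delta,\Delta]$.
\end{lemma}

\begin{proof}
In (i) and (ii), $K$ is torsion-free and hence free. For each standard generator $a$ there are two others, $b$ and $c$, such that no defining relation makes $c$ commute with $a$ or $b$. Map $\Delta$ onto $\F_2V_4\rtimes V_4$ by sending $a,b$ to generators of $V_4$, sending $c$ to $1\in\F_2V_4$, and killing the other generators. Then $K$ maps onto the augmentation ideal, on which $V_4$ acts faithfully. So every word with odd exponent sum in $a$ acts non-trivially on $K/K^2$, as required.

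In (iii) the normal closure of $y_1$ is isomorphic to $\Delta_{0,3}$; let $K$ be its commutator subgroup. Then $\Delta/K\cong\F_2V_4\rtimes V_4$. The base group acts faithfully by case~(ii). Since it contains the centre, the whole $2$-group acts faithfully.
\end{proof}

For suitable $K$, let $K=K_1\ge K_2\ge\cdots$ be its dimension subgroups in characteristic $2$. They have trivial intersection, and $\bigoplus K_c/K_{c+1}$ is the free restricted Lie algebra on $H=K/K^2$~\cite{Laz}. Let $\Lambda_e=\F_2\Delta/\mathfrak a^e$, where $\mathfrak a$ is the kernel of $\F_2\Delta\to\F_2[\Delta/K]$.

Sections of such series were used to produce normal subgroups in~\cite{BSP,Man}, and the use of free submodules of Lie powers goes back to Bryant and Kov\'acs~\cite{BK}. The essential feature of the next result is that $C$ does not depend on $e$.

\begin{prop}\label{free}
There is a constant $C$ such that, for each $e$ and all sufficiently large $t$, there is a $\Delta$-epimorphism $K_c\to\Lambda_e^t$ with $\log|\Delta:K_c|\le Ct$, where $c\to\infty$ with $t$. If $\pi$ is an idempotent endomorphism of $\Delta$ with infinite kernel, and $\pi(K)\le K$, then the epimorphism can be chosen to be trivial on $K_c\cap\pi(\Delta)$.
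\end{prop}

\begin{proof}
Let $S=\Delta/K$ and $\nu=\dim H\ge2$. By Witt's formula, $m_c:=\dim K_c/K_{c+1}$ and the dimension of the Lie power $L^c(H)$ are both asymptotic to $\nu^c/c$.

The group $S$ has a regular orbit on $(H^*)^\nu$, and every function on this orbit is polynomial. Thus $\F_2S$ is a quotient of a sum of tensor powers of $H$. Being projective and indecomposable, it is a summand of some $H^{\otimes i}$ with $i\ge1$. It follows that $H^{\otimes c}$ has a free summand of codimension at most $\nu^i(\nu^i-1)^{c/i}=o(m_c)$. For odd $c$, the Dynkin idempotent shows that $K_c/K_{c+1}=L^c(H)$ is a summand of $H^{\otimes c}$. By the Krull--Schmidt Theorem it is generated by $(1+o(1))m_c/|S|$ elements.

Fix $e$, let $c\ge e$ be odd, and consider the $\Lambda_e$-module $Q=K_c/K_{c+e}$. Lifts of the above generators generate a submodule whose graded parts contain $L^{c+i}(H)$ for $0\le i<e$, so its codimension is $o(m_c)$. Hence $Q$ is a quotient of $\Lambda_e^r$ with $r=(1+o(1))m_c/|S|$. Since
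\[\dim\Lambda_e=|S|\sum_{i<e}\nu^i\qquad\hbox{and}\qquad\dim Q=(1+o(1))\,m_c\sum_{i<e}\nu^i,\]
the kernel has dimension $o(m_c)$. Each element of $\Lambda_e^r=\Lambda_e\otimes\F_2^r$ lies in $\Lambda_e\otimes U$ for some subspace $U$ of dimension at most $\dim\Lambda_e$. So the kernel lies in such a summand of rank $o(m_c)$. Factoring this out shows that $Q$ has a free quotient of rank $(1+o(1))m_c/|S|$. Now take the least odd $c$ with $\nu^c/c\ge2|S|t$, and note that $\sum_{i<c}m_i=O(\nu^c/c)=O(t)$.

For the last statement, $\pi(K)$ is a proper quotient of $K$ and is free, so its rank is less than $\nu$. Since $K_c\cap\pi(\Delta)\le\pi(K)_c$, the image of this group in $Q$ has dimension $o(m_c)$, and it can be factored out in the same way.
\end{proof}

\begin{prop}\label{modules}
In each of cases {\rm(i)} to {\rm(iii)}, given $\varepsilon>0$ there is some $e$ such that for all large $n$, the module $\Lambda_e^{\lfloor\varepsilon n\rfloor}$ has at least $2^{(\kappa-\varepsilon)n^2}$ submodules of codimension at most $n$.
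\end{prop}

\begin{proof}
In case (i), let $D$ be a dihedral $2$-group of order greater than $1/\varepsilon$, regarded as a quotient of $\langle r_0,r_h\rangle$. Let $P$ be a free $\F_2D$-module of the largest possible dimension $a\le n/2$. Let $r_0$ and $r_h$ act diagonally on $Y=P\oplus P$, and let
\[r_j\mapsto\begin{pmatrix}1&\xi_j\\0&1\end{pmatrix}\qquad(0<j<h).\]
These matrices commute and have square $1$, whatever the $\xi_j$. The only conditions are that $\xi_1$ commutes with $r_0$ and $\xi_{h-1}$ with $r_h$. Each leaves a space of dimension $a^2/2$, so we obtain $2^{(h-2)a^2}$ actions of $\Delta$.

Each action is killed by the $2|D|$th power of the augmentation ideal, so $Y$ is a $\Lambda_e$-module for $e=2|D|$. It is generated by the $2a/|D|\le\varepsilon n$ elements of a fixed $\F_2D$-basis. An isomorphism fixing these elements is the identity, so different actions give epimorphisms $\Lambda_e^{\lfloor\varepsilon n\rfloor}\to Y$ with different kernels.

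Case (ii) is the same, with $D$ a quotient of $\langle y_1,y_2\rangle$ and an arbitrary matrix $\xi$ for each of the other $h+l-1$ generators.

In case (iii) put $\alpha=r_0-1$, $\beta=r_1-1$ and $\gamma=y_1-1$. We define two cyclic modules $X_1,X_2$ of dimension $6q$, with all composition factors trivial. Any product not listed is zero.
\begin{itemize}
\item $X_1$ has basis $u_i,\alpha u_i,\beta u_i,\alpha\beta u_i,v_i,v_i'$ for $1\le i\le q$, with $\gamma\alpha u_i=v_i$, $\gamma\beta u_i=v_i'$, and $\gamma\alpha\beta u_i=u_{i+1}$ for $i<q$.
\item $X_2$ has basis $u_i,\alpha u_i,\beta u_i$ for $1\le i\le2q$, with $\gamma\beta u_{2i-1}=\beta u_{2i}$, and $\gamma\alpha u_i=u_{i+1}$ for $i<2q$.
\end{itemize}
As modules for $V_4=\langle r_0,r_1\rangle$ we have $X_1=(\F_2V_4\oplus\F_2^2)^q$ and $X_2=T^{2q}$, where $T$ is $\F_2V_4$ modulo its socle. Now $Z^1(V_4,T)$ has dimension $4$, and $Z^1(V_4,\Hom(\F_2V_4,T))$ has dimension $9$. Also $\gamma$ has rank $3q-1$ on each $X_i$. Hence
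\begin{gather*}
\dim\End_{V_4}X_i=12q^2,\qquad\dim Z^1(V_4,\Hom(X_1,X_2))=34q^2,\\
\dim\Hom_{\langle y_1\rangle}(X_i,X_j)=18q^2+2.
\end{gather*}

Let $Y=Y_1\oplus\dots\oplus Y_{2L}$, where each block has dimension $a$, the largest multiple of $6q$ with $2La\le n$. Take the first $L$ blocks to be sums of copies of $X_1$, and the others sums of copies of $X_2$. Let $\mathcal U$ be the group of linear maps $1+\xi$ with $\xi Y_i\le\sum_{j>i}Y_j$, so that $\log|\mathcal U|=\binom{2L}2a^2$. We count block triangular actions of $\Delta$ with these diagonal blocks.

For $y_1$, take any $\mathcal U$-conjugate of the diagonal action. For $V_4$, conjugate the diagonal action in the same way on each half of $Y$, and then join the first half to the second by any cocycle. The logarithm of the number of actions obtained is
\[\left(\binom{2L}2\Bigl(\frac12-\frac1{18q^2}\Bigr)+2\binom L2\cdot\frac23+\frac{17}{18}L^2\right)a^2.\]
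The at most $n/6q$ copies of $u_1$ generate each of these modules, and those lying in $\sum_{j\ge i}Y_j$ generate this subspace. An isomorphism fixing them therefore lies in $\mathcal U$. Subtracting $\log|\mathcal U|$, we obtain at least $2^{(11/18-\eta)L^2a^2}$ different kernels, where $\eta\to0$ as $q,L\to\infty$. Since $La\sim n/2$, the result follows with $e=12qL$.
\end{proof}

Combining the last two propositions gives the following.

\begin{cor}\label{many}
In each of cases {\rm(i)} to {\rm(iii)}, given $\varepsilon>0$ and sufficiently large $n$, the group $\Delta$ has at least $2^{(\kappa-\varepsilon)n^2}$ normal subgroups $N\le K_c$ of index at most $2^{(1+C\varepsilon)n}$. Here $c\to\infty$ with $n$, and $C$ is independent of $\varepsilon$.\qed
\end{cor}

\section{Normal structure}\label{normal}

In this section and the next, $\Gamma$ is as in Theorem~\ref{bound}. Fix a large integer $\omega$. A quantity is \emph{bounded} if it is bounded in terms of $\omega$ and $\Gamma$, and we assume that $n$ is large in terms of $\omega$. We make the following choices, in which each $\Gamma_i$ is normal and of finite index in $\Gamma$.
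\begin{itemize}
\item Put $\Omega=2^{\omega^3}$, and let $\Gamma_1$ centralise every $\Gamma$-group of order at most $\Omega$. A finite simple module is \emph{small} if it has characteristic at most $\Omega$ and is centralised by $\Gamma_1$. Otherwise it is \emph{large}.
\item Put $\Gamma_2=[\Gamma_1,\Gamma_1]\Gamma_1^{\Omega!}$. Let $\Omega_1$ exceed $|W\otimes W|$ for each small $W$, and exceed the order of each $2$-generator $\Gamma/\Gamma_2$-module of exponent dividing $(\Omega!)^2$.
\item Let $\Gamma_3\le\Gamma_2$ centralise every $\Gamma$-group $X$ with $\log|X|\le\omega(\log\Omega_1)^2$, and put $\Gamma_4=[\Gamma_3,\Gamma_3]\Gamma_3^{(\Omega_1!)^2}$.
\end{itemize}

A \emph{layer} is a finite quotient $X=D/J$, where $J\le D\le\Gamma_4$ are normal in $\Gamma$, which is generated by the conjugates of one element $g$ and is of one of two kinds.
\begin{itemize}
\item A \emph{$p$-layer} is a $p$-group with $g^{p^2}=1$. It has a $\Gamma$-subgroup $Z$, centralised by $\Gamma_2$ and with only small composition factors, such that $X/Z$ is trivial or a large simple module.
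\item A \emph{minor layer} has centre $Z$ of order at most $\Omega_1$, and $X/Z$ is trivial or a non-abelian chief factor. Moreover $\log|X|\ge\omega\max(1,r^2)$, where $r$ is the rank of $Z$.
\end{itemize}
We regard the kind as part of the data of a layer.

\begin{lemma}\label{layers}
Let $N\trianglelefteq\Gamma$ have index at most $2^n$. There are elements $g_1,\dots,g_s\in\Gamma_4$, with $s\le2n/\omega$, with the following properties, where $D_i$ is the normal closure of $g_1,\dots,g_i$. Each $D_iN/D_{i-1}N$ is a layer with generator $g_i$, and $|\Gamma:D_sN|$ is bounded. The $g_i$ can be taken from a set of size $2^{O(n)}$ independent of $N$.
\end{lemma}

\begin{proof}
We find layers from the bottom upwards. Let $G$ be the current quotient of $\Gamma/N$, and let $H$ be the image of $\Gamma_4$. Consider the normal closures in $G$ of the elements of $H$ of prime power order. If these all have order at most $\Omega$, then $\Gamma_1$ centralises $H$. So $H$ is abelian of exponent dividing $\Omega!$, the order of $G$ is bounded, and we stop.

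Otherwise let $X$ be minimal among those of order greater than $\Omega$. Let $Z$ be the product of the normal subgroups of $G$ of order at most $\Omega$ contained in $X$. Then $\Gamma_1$ centralises $Z$, so $Z$ is central in $X$ and has exponent dividing $\Omega!$. By minimality, $Z$ contains every normal subgroup of $G$ properly contained in $X$. Thus $X/Z$ is trivial or a chief factor, and there are three cases.

(a) Suppose that $X/Z$ is trivial or small. Then $\Gamma_1$ acts on $X$ through $\Hom(X/Z,Z)$, so $\Gamma_2$ centralises $X$. Hence $X$ is an abelian $p$-group of order at most $\Omega_1$. Put $\ell_t=\log|p^tX|$. If some $p^tX\ne0$ is a minor layer, we use it. If not, then $\ell_t<\omega(\ell_t-\ell_{t+1})^2$ whenever $\ell_t>0$, so
\[\sqrt{\ell_t}-\sqrt{\ell_{t+1}}>\frac1{2\sqrt\omega}.\]
We then use the $p$-layers $p^tX/p^{t+1}X$. Their number is at most $2\sqrt{\omega\ell_0}\le2\ell_0/\omega$.

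(b) Suppose that $X/Z$ is a large simple module. Then $X$ is a $p$-group of class at most $2$ with $[X,X]^p=1$, so $x\mapsto x^{p^2}$ is a homomorphism $X\to Z$. The induced map $X/Z\to Z/Z^{p^2}$ is trivial, since $Z$ has only small composition factors. Thus some $g\notin Z$ satisfies $g^{p^2}=1$, and $X$ is a $p$-layer.

(c) Suppose that $X/Z$ is non-abelian. Then $X$ is perfect, so $Z$ is a quotient of the multiplier of $X/Z$, and $|Z|\le\Omega_1$ by (S1). Since $\Gamma_3$ does not centralise $X$, we have $\log|X|>\omega(\log\Omega_1)^2$. So $X$ is a minor layer.

This gives $s\le2n/\omega$. Finally, put $x=2^n$. The subgroups $N\cap\Gamma_4$ have at most $x^{dx+1}$ cosets in $\Gamma_4$ altogether, each of density at least $1/x$. A random set of $x^3$ elements of a suitable finite quotient of $\Gamma_4$ therefore meets them all with positive probability.
\end{proof}

Fix the $g_i$, the subgroup $M=D_sN$, and the kinds and orders of the layers. There are $2^{O(n^2/\omega)}$ choices for these data. Let $\mathcal N$ be the corresponding set of subgroups $N$. Put $E_i=D_i/D_{i-1}R_i$, where $R_i$ is the normal closure of $g_i^{p^2}$ if the $i$th layer is a $p$-layer, and is trivial otherwise.

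A \emph{tower} is a sequence of choices of the following kind, starting with the module $L_s=(M/D_s)^{\rm ab}$. Suppose that we have a $\Gamma/D_i$-module $L_i$, where $i\ge1$. Choose $J\trianglelefteq E_i$ to be the image of $N\cap D_i$ for some $N\in\mathcal N$, so that $X=E_i/J$ is a layer. Choose also $\alpha\in\Hom_\Gamma(L_i,Z(X))$, and define
\[\M=\{(\sigma,e)\in L_i\times E_i\mid\alpha(\sigma)=eJ\},\qquad L_{i-1}=\M^{\rm ab}.\]
Then $D_{i-1}$ centralises $L_{i-1}$, so we can continue. Note that $\M$ determines $J$ and $\alpha$, and that each element of $D_i$ acts on $L_i\times E_i$ as conjugation by its image in $E_i$.

\begin{lemma}\label{towers}
$|\mathcal N|$ is at most $2^{ns}$ times the number of towers.
\end{lemma}

\begin{proof}
For a $\Gamma$-module $L$ let
\[\Phi_i(L)=\sum_{N_i}|\Hom_\Gamma(L,Z(P_i))|,\qquad P_i=D_i/N_i,\]
where $N_i$ ranges over the distinct subgroups $N\cap D_i$ for $N\in\mathcal N$. Thus $\Phi_0=1$. We claim that
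\[\Phi_i(L_i)\le2^n\sum_{J,\alpha}\Phi_{i-1}(L_{i-1}).\]

A pair $(N_i,\phi)$ counted on the left determines $J$, $\alpha$ and $N_{i-1}$. Define
\[\theta(\sigma,\delta)=\phi(\sigma)^{-1}\cdot\delta N_i\in P_{i-1}\]
on the inverse image of $\M$ in $L_i\times D_i$. This is an equivariant homomorphism, and it determines $N_i$ and $\phi$. It is the natural map on $D_{i-1}$, and $\theta(\sigma,\delta)$ acts on $P_{i-1}$ by conjugation as $\delta$ does.

Now fix $J,\alpha$ and $N_{i-1}$. For a $p$-layer fix also $\theta(1,g_i^{p^2})$, in one of at most $2^n$ ways. Any two of the resulting maps $\theta$ differ by a homomorphism into $Z(P_{i-1})$ which is trivial on $D_{i-1}R_i$, that is, by an element of $\Hom_\Gamma(L_{i-1},Z(P_{i-1}))$. This proves the claim.

Similarly, given $N_s$, each $N$ is the kernel of an equivariant map $M\to M/N\cong P_s$, and any two of these maps differ by an element of $\Hom_\Gamma(L_s,Z(P_s))$. So $|\mathcal N|\le\Phi_s(L_s)$.
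\end{proof}

\section{Proof of Theorem~\ref{bound}}\label{upper}

\subsection{Markings}
Throughout this section $1\le j\le k$. A \emph{marking} of a finite simple $\F_p\Gamma$-module $W$ is a choice of subspaces $W_j$ with
\[(1-x_j)W\le W_j\le\ker(1+x_j).\]
It is unique if $p$ is odd. Its \emph{weight} is $(w;b_1,\dots,b_k)$, where $w=\dim W$ and $b_j=\dim W_j$. Define a symmetric bilinear form on weights by
\[\langle c,c'\rangle=(d-k-1)ww'+\sum_j\bigl(b_j(w'-b_j')+(w-b_j)b_j'\bigr).\]
Since $2b(w-b)\le w^2/2$ we have
\begin{equation}\label{form}
\langle c,c\rangle\le\mu w^2.
\end{equation}
We write $\langle W,V\rangle$ for its value on the weights of marked modules $W,V$ of the same characteristic. Put
\[\tau=\sum_j\dim\frac{W_j}{(1-x_j)W}\cdot\dim\frac{\ker_V(1+x_j)}{V_j}.\]

For $p=2$, call an $\F_2\Gamma$-extension $Y$ of $W$ by $V$ \emph{admissible} if, for each $j$, the map $1+x_j$ sends lifts of $x_j$-fixed vectors of $W$ into $V_j$, and sends lifts of $W_j$ into $(1+x_j)V$. For odd $p$, call every $\F_p\Gamma$-extension admissible. The number of classes of admissible extensions is
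\begin{equation}\label{adm}
p^{\langle W,V\rangle-\tau}\,|\Hom_\Gamma(W,V)|.
\end{equation}

To see this, count the off-diagonal blocks for each generator, with primes referring to $V$. A free generator has $ww'$ parameters. For odd $p$, the involution $x_j$ has $b_j(w'-b_j')+(w-b_j)b_j'$. For $p=2$, let $f$ and $f'$ be the ranks of $1+x_j$ on $W$ and $V$. Choose a basis of $W$ consisting of $f$ transposed pairs and $w-2f$ fixed vectors, of which $u=b_j-f$ lie in $W_j$. Then $x_j$ has
\[fw'+uf'+(w-2f-u)b_j'=b_j(w'-b_j')+(w-b_j)b_j'-u(w'-f'-b_j')\]
parameters. Dividing by the number of coboundaries gives~(\ref{adm}). In particular, $\langle W,V\rangle\ge0$ if $W\not\cong V$ as modules.

To each marked $V$ we attach a module $B$ with $B[p]=V$, and subgroups $B_j$. If $|V|>\Omega_1$, take $B=V$ and $B_j=V_j$. Otherwise let $B$ be a free $\mathbb Z/p^2$-module lifting $V$, with the following action. For each $j$ choose a basis of $V$ on which $x_j$ acts by transpositions and signs $\pm1$, so that $V_j$ is spanned by the differences of transposed vectors and the vectors with sign $-1$. (For $p=2$ the signs are assigned so as to achieve this.) Lift the basis, and define $x_j$ and $B_j$ by the same formulae. Lift the free generators arbitrarily. Then $\Gamma_3$ centralises $B$. In both cases
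\begin{equation}\label{lift}
\begin{gathered}
(1-x_j)B\le B_j,\qquad B_j\cap V=V_j,\qquad V_j\cap(1+x_j)B\le(1+x_j)V,\\
\ker_B(1+x_j)/B_j\cong\ker_V(1+x_j)/V_j.
\end{gathered}
\end{equation}

\subsection{Descending a tower}
We equip each $L=L_i$ with subgroups $\Sigma_j$ of elements inverted by $x_j$, starting with $\Sigma_j=0$ in $L_s$. Put
\[H(L,V)=\{f\in\Hom_\Gamma(L,B)\mid f(\Sigma_j)\le B_j\hbox{ for all }j\}.\]
Let $E=E_i$, and define
\[\partial_j:\Sigma_j\times E\to L\times E,\qquad(\sigma,e)\mapsto(\sigma,e^{-1}e^{x_j}).\]
Its values are inverted by $x_j$.

Consider the epimorphism $L\times E\to X$ given by $(\sigma,e)\mapsto\alpha(\sigma)^{-1}eJ$, and now let $\M$ denote the inverse image of any $\Gamma$-subgroup of $X$. Since the image of $L$ is central, $C_j(\M):=\partial_j^{-1}(\M)$ is a subgroup. Put
\[H(\M,V)=\{f\in\Hom_\Gamma(\M,B)\mid f\partial_j(C_j(\M))\subseteq B_j\hbox{ for all }j\}.\]
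If $D_i$ centralises $B$, then $f\partial_j$ is a homomorphism on $C_j(\M)$ for every $f\in\Hom_\Gamma(\M,B)$. When $\M$ is the kernel, we let the image of $\partial_j(C_j(\M))$ generate the subgroup $\Sigma_j$ of $L_{i-1}$. Thus $H(L_{i-1},V)=H(\M,V)$. At the other extreme,
\begin{equation}\label{start}
|H(L\times E,V)|\le|H(L,V)|\,|V|^2.
\end{equation}

If $X$ is a $p$-layer, choose a $\Gamma$-chief series of $X$ through $Z$. Let $\M>\M'$ be the inverse images of consecutive terms, and put $W=\M/\M'$. Since $E\cap\M$ maps onto $W$, the images $W_j$ of the sets $\partial_j(C_j(\M))$ form a marking of $W$. With this marking, \emph{the epimorphism $\M\to W$ belongs to $H(\M,W)$}.

\begin{lemma}\label{step}
For each marked simple module $V$ of characteristic $p$,
\[|H(\M',V)|\le|H(\M,V)|\,p^{\langle W,V\rangle}|V|^{\iota},\]
where $\iota=0$ if $W$ is small and $\iota=2$ if $W$ is large.
\end{lemma}

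\begin{proof}
If $\M$ or $\M'$ maps equivariantly onto $V$, then $D_i$ acts on $V$ through a quotient of the $p$-group $X$, and hence trivially. So if $D_i$ does not centralise $V$, both groups $H$ are trivial. In that case $V\not\cong W$, so $\langle W,V\rangle\ge0$ and the result holds. We may therefore assume that $D_i$ centralises $B$.

Pushing out along $f\in H(\M',V)$ gives an equivariant central extension $Y_f$ of $W$ by $B$, and $f\mapsto Y_f$ is a homomorphism. Its kernel is $H^+/\Hom_\Gamma(W,V)$, where $H^+$ consists of the elements of $\Hom_\Gamma(\M,B)$ which restrict into $H(\M',V)$. For $f\in H^+$, the map $f\partial_j$ induces a homomorphism
\[W_j\cong C_j(\M)/C_j(\M')\to\ker_B(1+x_j)/B_j\]
which kills $(1-x_j)W$. Hence $|H^+|\le p^\tau|H(\M,V)|$ by~(\ref{lift}). In view of~(\ref{adm}), it remains to show that the number of classes $Y=Y_f$ is at most $|V|^\iota$ times the number of admissible classes.

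Since $Y$ is generated by $B$ and the image of $E\cap\M$, the definitions give:
\begin{itemize}
\item[(A)] if $y\in Y$ and $y^{-1}y^{x_j}\in B$, then $y^{-1}y^{x_j}\in B_j$;
\item[(B)] each element of $W_j$ has a lift in $Y$ inverted by $x_j$.
\end{itemize}
Suppose that an abelian extension $Y$ with these properties satisfies $pY=pB$. Then it is determined by $Y[p]$, an $\F_p\Gamma$-extension of $W$ by $V$, and this is admissible. Indeed, for $p=2$ the first condition follows from (A). If $y\in Y[2]$ lifts an element of $W_j$, then $(1+x_j)y\in V_j\cap(1+x_j)B$ by (A) and (B), and~(\ref{lift}) gives the second condition. In any group of abelian extensions, the condition $pY=pB$ defines a subgroup of index at most $|\Hom_\Gamma(W,B/pB)|\le|V|$.

\smallskip
\emph{Case 1: $W$ is large.} Then $\M=L\times E$, and the image of $L$ in $W$ is $W$ or $0$. If it is $W$, then every $Y_f$ is abelian since $L$ is central, and the result follows. If it is $0$, then $W_j=(1-x_j)W$, so (B) holds for every extension. The extensions satisfying (A) form a subgroup $\mathcal E_0$ invariant under $(\End_\Gamma W)^*$. Each $Y_f$ is inner with respect to the inverse image $D$ of $E\cap\M$ in $D_i$. The result now follows from Lemma~\ref{scalars}.

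\smallskip
\emph{Case 2: $W$ is small.} We show that $Y$ is abelian with $pY=pB$. If $|V|>\Omega_1$, the commutator map $W\otimes W\to V$ and then the power map $W\to V$ vanish, since they cannot be onto.

Otherwise, push $E$ out along the restriction of $f$ to $E\cap\M'$. This gives a central extension $Y^*$ of a quotient $\bar X$ of $X$ by $B$. Let $Z^*$ be the inverse image in $Y^*$ of the image $\bar Z$ of $Z$, so that $Y\le Z^*$. The group $\Gamma_3$ acts on $Z^*$ through $\Hom(\bar Z,B)$, so $\Gamma_4$ centralises $Z^*$. Since $D_i\le\Gamma_4$, it follows that $Z^*$ is central in $Y^*$, and in particular $Y$ is abelian.

As $Y^*/Z^*$ is elementary abelian, $y\mapsto y^{p^2}$ is a homomorphism on $Y^*$. It kills the image of $E$, because $g_i^{p^2}=1$ in $E$. Hence the $p$th powers of elements of the image of $E\cap\M$ lie in $B[p]=pB$, as required.
\end{proof}

\begin{lemma}\label{foreign}
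If $V$ has characteristic $p$ and the $i$th layer $X$ is not a $p$-layer, then
\[|H(L_{i-1},V)|\le|H(L_i,V)|\,|V|^{O(1+\omega^{-1}\log|X|)}.\]
\end{lemma}

\begin{proof}
There is an exact sequence $J\to L_{i-1}\to L_i\to0$. We have $|\Hom_\Gamma(E_i,B)|\le|B|\le|V|^2$. Lemma~\ref{crude} therefore bounds $|\Hom_\Gamma(J,B)|$ by a power of $|V|$ of the stated size: use (i) for a $q$-layer, and (ii) and (iii) for a minor layer. (When the hypothesis on the action in that lemma fails, $B$ is simple and the group of homomorphisms in question is zero.)

An element of $H(L_{i-1},V)$ which is trivial on $J$ is a map on $L_i$ sending $\Sigma_j\cap\ker\alpha$ into $B_j$. Among such maps, $H(L_i,V)$ has index at most $\prod_j|\Hom(\alpha(\Sigma_j),B/B_j)|$. This is $1$ for a $q$-layer, and at most $|B|^{kr}$ for a minor layer with centre of rank $r$.
\end{proof}

The module $L_s$ has a bounded number of generators, and each layer has at most one large simple module on top. So~(\ref{start}) and Lemmas~\ref{step} and~\ref{foreign} show that at every stage
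\begin{equation}\label{main}
|H(\M,V)|\le p^{\langle c,V\rangle}|V|^{O(n/\omega)},
\end{equation}
where $V$ has characteristic $p$, and $c$ is the sum of the weights of all the chief factors of $p$-layers passed so far.

\subsection{Counting towers}
Fix the characteristics and weights of all the marked factors, in one of $2^{O(n)}$ ways.

\smallskip
\emph{Minor layers.} Let $X$ be a minor layer, with centre $Z$ of rank $r$. The subgroup $J$ is determined by the $\Gamma$-group $X$ and the image of $g_i$. If $X$ is abelian it has bounded order. Otherwise $X$ is determined by the action of $\Gamma$ on $X/Z\cong T^m$ and by one of boundedly many quotients of the multiplier. By (S1), these choices contribute a factor $2^{o(n^2)}$ over all minor layers.

To count the maps $\alpha$, use the exact sequences $J\to L_{i-1}\to L_i\to0$ for the layers already passed. Since $\Gamma_3$ centralises $Z$, we can apply Lemma~\ref{crude}(iii) and (iv) to their chief factors, giving
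\[\log|\Hom_\Gamma(L_i,Z)|=O\Bigl(\frac n\omega\log|Z|+rn\Bigr)=O\Bigl(\frac n\omega\log|X|\Bigr).\]
Thus the minor layers contribute a factor $2^{O(n^2/\omega)}$ in all.

\smallskip
\emph{Chief factors of $p$-layers.} To pass from $\M$ to $\M'$ we choose a simple module $W$ of given order $p^w$, a marking of given weight, and an element of $H(\M,W)$. The group induced by $\Gamma$ on $W$ has order at most $2^n$. So by (S3) the number of possible modules is at most $\min(p^{dw^2},2^{O(n)})$, which is at most $|W|^{O(\sqrt n)}$.

We claim that there are at most $4^kp^{(\langle W,W\rangle+w)/2}$ markings. We use Scott's argument~\cite{Sco}: the images of $1-x_1,\dots,1-x_d$ on $\End W$ span a subspace of codimension $\dim\End_\Gamma W\le w$. Hence
\[(d-k-1)w^2+\sum_j\dim\bigl((1-x_j)\End W\bigr)\ge-w.\]
For odd $p$ the left-hand side is $\langle W,W\rangle$, and the marking is unique, so the claim holds.

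For $p=2$ let $f_j$ be the rank of $1+x_j$ on $W$, and put $t_j=w-2f_j$ and $u_j=b_j-f_j$. The number of choices for $W_j$ is at most $4\cdot2^{u_j(t_j-u_j)}$. Also
\[2b_j(w-b_j)=2f_j(f_j+t_j)+2u_j(t_j-u_j),\]
where the first term on the right is $\dim((1-x_j)\End W)$. Thus $2\sum u_j(t_j-u_j)\le\langle W,W\rangle+w$, proving the claim.

\smallskip
Let $c_1,c_2,\dots$ be the weights of the marked factors of characteristic $p$, and let $n_p$ be their total dimension. By~(\ref{main}) and the above estimates, the logarithm of the number of towers is at most
\[\sum_p\log p\,\Bigl(\sum_{a<b}\langle c_a,c_b\rangle+\frac12\sum_a\langle c_a,c_a\rangle\Bigr)+O(n^2/\omega).\]
The expression in brackets is $\frac12\langle\sum c_a,\sum c_a\rangle$, which is at most $\mu n_p^2/2$ by~(\ref{form}). Since $\sum n_p\log p\le n$, the total is at most $\mu n^2/2+O(n^2/\omega)$. Lemmas~\ref{layers} and~\ref{towers} give the same bound for the logarithm of the number of normal subgroups. As $\omega$ is arbitrary, this proves Theorem~\ref{bound}.\qed

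\section{Proof of Theorem~\ref{surfaces}}

Lemma~\ref{translate}(a) and Theorem~\ref{bound}, with $d=k$, give the upper bound for $A$, and hence for $A_0$. Now put $h=k-2l$. The group $\Delta_{h,l}$ is generated by $h+l+1=k-l+1$ involutions, so the same two results give the upper bound in~(b).

For the lower bounds apply Corollary~\ref{many}, in case~(i) if $l=0$ and in case~(ii) if $l\ge2$. Since $u$ has infinite order and $\bigcap K_c=1$, we have $u^2\notin K_c$ for large $c$. Lemma~\ref{translate}(b) therefore applies, and letting $\varepsilon\to0$ gives $A_l(g)\ge g^{(\kappa-o(1))\log g}$. Here $\kappa=(k-2)/4$ or $(k-l-1)/4$ respectively.\qed

\section{Connections with polytopes and maps}

\begin{proof}[Proof of Theorem~\ref{polytopes}]
Putting $(\rho_0,\rho_1,\rho_2,\rho_3)=(r_1,r_3,r_0,r_2)$ identifies $\Delta=\Delta_{3,0}$ with the string Coxeter group $[\infty,\infty,\infty]$. Its even subgroup $\Gamma$ is the free product of the three groups $\langle r_{j-1}r_j\rangle\cong C_2$.

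Regular $4$-polytopes correspond bijectively to the subgroups $N\trianglelefteq\Delta$ for which $\Delta/N$ is a string C-group~\cite[Section~2E]{MS}. Chiral $4$-polytopes correspond to the $\Delta$-conjugate pairs of subgroups $N\trianglelefteq\Gamma$, not normal in $\Delta$, for which $\Gamma/N$ has the intersection property~\cite{SW}. In both cases there are $|\Delta:N|$ flags.

Theorem~\ref{bound}, with $d=k=3$, gives the upper bound in the chiral case. It also gives it in the regular case, since $N$ is determined by $N\cap\Gamma$ and at most one element of $\Delta/(N\cap\Gamma)$.

For the lower bounds take $K=[\Delta,\Delta]$. For $I\subseteq\{0,1,2,3\}$ let $\pi_I$ be the endomorphism of $\Delta$ which fixes $\rho_i$ for $i\in I$ and kills the other generators. Since $K_c$ is fully invariant, $\pi_I$ acts on $\Delta/K_c$, with fixed subgroup $\langle\rho_i\mid i\in I\rangle$. As $\pi_I\pi_{I'}=\pi_{I\cap I'}$, the group $\Delta/K_c$ has the intersection property. It is therefore the group of an orientable regular polytope.

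Apply Proposition~\ref{free} with $\pi=\pi_{\{0,1,2\}}$. For each of the resulting subgroups $N$ in Corollary~\ref{many}, the map $\Delta/N\to\Delta/K_c$ is injective on the facet subgroup $\langle\rho_0,\rho_1,\rho_2\rangle$. The quotient criterion~\cite[Theorem~2E17]{MS} states that the intersection property lifts along any such map. This gives the lower bound for regular polytopes.

For chiral polytopes use one more copy of $\Lambda_e$, and map it onto $\F_2[\Delta/\Gamma]$. Each module $Y$ in Proposition~\ref{modules} now gives an epimorphism $K_c\to Y\oplus\F_2[\Delta/\Gamma]$. Let $N'$ be the inverse image of the line spanned by $(0,1)$. This line is invariant under $\Gamma$ but not under $\Delta$, so $N'$ is normal in $\Gamma$ but not in $\Delta$. Its two conjugates generate the kernel $N$ of $K_c\to Y$, so different subgroups $N$ give different pairs, and $|N:N'|=2$.

Again $\Gamma/N'\to\Gamma/K_c$ is injective on the facet subgroup. The corresponding quotient criterion for rotation groups~\cite[Lemma~3.2]{BJS} shows that $\Gamma/N'$ has the intersection property, so it is the group of a chiral polytope.
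\end{proof}

By adjoining direct factors $C_2$ to these groups, one obtains the same lower bound for regular polytopes of every fixed rank greater than $4$.

\begin{proof}[Proof of Theorem~\ref{maps}]
Orientably regular maps of genus between $2$ and $g$ correspond to certain normal subgroups of index at most $84g$ in $C_2*C_\infty$. Theorem~\ref{bound}, with $d=2$ and $k=1$, gives $M(g)\le g^{(1/4+o(1))\log g}$.

The group $\Delta=\Delta_{1,1}$ is the extended triangle group of type $(2,\infty,\infty)$. The subgroups $N$ in case~(iii) of Corollary~\ref{many} lie in its even subgroup, so they give distinct reflexible orientable maps, with $|\Delta:N|$ flags. Their vertex and face valencies tend to infinity with $c$, so for large $c$ their genera lie between $2$ and $|\Delta:N|$. This gives the first inequality. The second follows, since $(11/72)/(1/4)=11/18$.
\end{proof}

\section{Closing remarks}

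The results give a negative answer to one form of the question in~\cite{IJR}: there is no general law making reflexible objects rarer on a logarithmic scale. The cost of a reflection is not determined by area. For fixed $k$ the groups $\Delta_{k-2l,l}$ all have the same Euler characteristic and isomorphic even subgroups, yet their exponents differ. The explanation lies in the right-angled corners of the quotient orbifold. A corner makes two reflections commute, which in characteristic $2$ can be a vacuous condition.

Two problems remain. The first is to find the exponent of $R$, if it exists; our results place it between $11/72$ and $1/4$. The second is to decide whether the proportion of regular polytopes among the regular and chiral $4$-polytopes tends to $0$. By Theorem~\ref{polytopes}, this cannot be settled by comparing exponents.

\end{document}
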